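\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PS}{\mathcal{PS}}
\newcommand{\LM}{\mathcal{LM}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dv}{\operatorname{Div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\topic}[1]{\paragraph{\textmd{\textit{#1}}}}
\newcommand{\step}[1]{\subparagraph{\textmd{\textit{#1}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
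\newtheorem{rmk}[thm]{Remark}

\title{Generic absence of waves for linear wave equations with non-Lipschitz propagation speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the strictly hyperbolic equation $u_{tt}-\dv(c(t,x)\nabla u)=f$ in any space dimension. It is known that, if $c$ is less regular than log-Lipschitz, some smooth data may fail to have a solution. We prove that typically there are no solutions at all. For every modulus of continuity that is not log-Lipschitz, and for a residual set of speeds with that modulus, every weak solution, on every open set and for every locally integrable $f$, satisfies $\nabla u=0$. For solutions with finite energy, the same holds for every modulus that is not Lipschitz. Both thresholds are sharp. Likewise, in dimension at least three, the d'Alembertian of a generic H\"older continuous Lorentzian metric maps no nonconstant function to a locally integrable function.

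On the torus, all nontrivial distribution solutions can disappear even when $c$ is $\alpha$-H\"older continuous in time and Gevrey of order $s$ in space, as soon as $s$ exceeds the well-posedness threshold $(1-\alpha)^{-1}$.

\medskip
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 35A01 (35L10, 35R05, 35B65).

\medskip
\noindent{\bf Key words:} wave equation, propagation speed, nonexistence, local solvability, log-Lipschitz coefficients, Lorentzian metrics, Gevrey spaces, Baire category.
\end{abstract}

\section{Introduction}

Let $n$ be a positive integer, and let $c:\re\times\re^{n}\to\re$ be a function that lies between two positive constants. We call it the propagation speed, and we study the equation
\begin{equation}
L_{c}u:=u_{tt}-\dv\left(c(t,x)\nabla u\right)=f,
\label{eqn:main}
\end{equation}
where $\nabla$ and $\dv$ act on the space variables. A solution with $\nabla u=0$ does not feel $c$, and we call it \emph{trivial}. We call \emph{wave} any nontrivial solution with $f=0$, defined on some open set.

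If $c$ is Lipschitz continuous, the energy method produces solutions for all initial data with finite energy. A large literature asks what remains of this theory for less regular speeds. We recall the part that is closest to our results.

\topic{Speeds that depend only on time}

Colombini, De Giorgi and Spagnolo~\cite{dgcs} proved that the Cauchy problem is well-posed in $C^{\infty}$ when $c(t)$ is log-Lipschitz, and in Gevrey classes of order $s<(1-\alpha)^{-1}$ when $c(t)$ is $\alpha$-H\"older continuous. For $s>(1-\alpha)^{-1}$ they found a speed and a Gevrey datum with no distribution solution. Ghisi and Gobbino~\cite{gg:critical} settled the critical cases, also with strong damping. Moreover, they showed that the pathology occurs for a residual set of speeds, and then for a residual set of data. Further developments can be found in~\cite{cc,gg:optimal,gg:fifty}.

In this setting many waves survive, however rough the speed is. The Fourier modes do not interact, and each of them gives a global solution.

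\topic{Speeds that depend on time and space}

The Gevrey theory was extended to this case by Nishitani~\cite{nishitani} and Jannelli~\cite{jannelli}, and the log-Lipschitz theory by Colombini and Lerner~\cite{cl} and Colombini and M\'etivier~\cite{cm}. On the negative side, Hurd and Sattinger~\cite{hs} gave examples of nonexistence for hyperbolic Cauchy problems with discontinuous coefficients. Colombini and Spagnolo~\cite{cs} constructed strictly hyperbolic equations with H\"older coefficients that, for a suitable right-hand side, cannot be solved near a given point.

All these counterexamples exclude \emph{some} data or \emph{some} right-hand sides. They leave room for an existence theory with a smaller class of data, possibly adapted to $c$, as happens when $c$ depends only on time.

\topic{The results of this paper}

We show that, for a typical speed, no such theory exists. Let us fix a modulus of continuity $\omega$ for $c$ with respect to $(t,x)$.
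\begin{itemize}
\item If $\omega$ is not log-Lipschitz, then for a residual set of speeds \emph{there are no waves}. More generally, (\ref{eqn:main}) has only trivial solutions on every open set and for every measure $f$, in the largest class where the equation is meaningful (Theorem~\ref{thm:main}).

\item If $\omega$ is not Lipschitz, the same is true for solutions with locally finite energy (Theorem~\ref{thm:energy}).

\item Both statements hold for the d'Alembertian of a generic Lorentzian metric, and in that case only the constants survive (Theorem~\ref{thm:metric}).

\item Smoothness in space is not a remedy. On the torus there are speeds, $\alpha$-H\"older in time and Gevrey of any order $s>(1-\alpha)^{-1}$ in space, for which no nontrivial distribution solves $L_{c}u=0$ on any time interval (Theorem~\ref{thm:gevrey}).
\end{itemize}
Thus the classical thresholds for well-posedness are also the thresholds for the existence of a single wave. To our knowledge, no strictly hyperbolic equation without waves was known before. The closest analogue comes from complex vector fields. There Lewy's unsolvable equation~\cite{lewy} was followed by Nirenberg's homogeneous equation with only constant solutions~\cite{nirenberg}, and by the nowhere solvable homogeneous equations of Jacobowitz and Treves~\cite{jt}.

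\topic{Overview of the technique}

We argue by duality, as in~\cite{hormander}. Given a smooth speed $c_{0}$ and a test vector field $\Phi$, we look for a speed $c$ close to $c_{0}$ and a test function $V$ such that
\[
L_{c}V=\dv\Phi+\text{small error},
\qquad\qquad
V\text{ is uniformly small}.
\]
Testing (\ref{eqn:main}) with $V$ then shows that $\langle\nabla u,\Phi\rangle$ is small for \emph{every} solution $u$. The construction has three parts.
\begin{itemize}
\item \emph{The resonator}. Where $c_{0}$ is constant, oscillations of the speed with amplitude $\ep$ and frequency of order $\lambda$ confine a standing wave $v$ to a compact subset of space-time, up to an error of order $\exp(-\kappa\ep\lambda)$. The underlying ordinary differential equation is a variant of the one in~\cite{dgcs}. Its use for confinement in space goes back to~\cite{cs} and to Castro and Zuazua~\cite{cz}.

\item \emph{The probe}. A second perturbation $\ep q$ of the speed gives $L_{c}(v/\ep)\approx-\dv(q\nabla v)$. We choose $q$ so that $q\nabla v$ is a prescribed field plus non-characteristic oscillations, which a small corrector removes. The idea of perturbing a coefficient in order to turn an obstruction to solvability into a constraint on all solutions is due to Nirenberg~\cite{nirenberg}.

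\item \emph{The assembly}. A resonator needs a region of its own, with constant background, and it detects only one component of $\nabla u$. Since $\nabla u$ is just a distribution, we cannot neglect the gaps between these regions. We use the equation itself in order to move the pieces of $\dv\Phi$ into disjoint thin boxes, and in each box we examine different components at different times.
\end{itemize}
Following~\cite{gg:critical}, we rely on Baire's theorem in order to satisfy countably many requirements at once.

\topic{Structure of the paper}

Section~\ref{sec:previous} contains the definitions and the known results that serve as a comparison. The new theorems are stated in section~\ref{sec:statements} and proved in section~\ref{sec:proofs}.

\section{Notations and previous work}\label{sec:previous}

\topic{Functional spaces}

We write $z=(t,x)\in\re^{1+n}$, and we denote by $D$ and $\Dv$ the gradient and the divergence with respect to $z$. The time variable has index~$0$. We set $Q_{d}:=(-d,d)^{n}$ and $\TT:=\re/2\pi\z$.

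A \emph{modulus of continuity} is a continuous, concave, nondecreasing function $\omega:[0,+\infty)\to[0,+\infty)$ that vanishes at $0$ and only there. We set
\[
\|\psi\|_{\omega}:=\|\psi\|_{\infty}+\sup_{z\neq z'}\frac{|\psi(z)-\psi(z')|}{\omega(|z-z'|)}.
\]
The Banach algebra $X_{\omega}$ is the closure in this norm of the smooth real functions on $\re^{1+n}$ that are bounded with all their derivatives. For $\omega(r)=r^{\alpha}$ with $\alpha\in(0,1)$, it is the little H\"older space.

By concavity, the function $\lambda\omega(1/\lambda)$ is nondecreasing, and $\min\{1,\lambda r\}\leq\omega(r)/\omega(1/\lambda)$. Therefore, for every $\lambda\geq1$,
\begin{equation}
\|\psi\|_{\infty}\leq M,\quad\|D\psi\|_{\infty}\leq M\lambda
\quad\Longrightarrow\quad
\|\psi\|_{\omega}\leq(2+\omega(1))\frac{M}{\omega(1/\lambda)}.
\label{est:interp}
\end{equation}

We say that $\omega$ is \emph{not Lipschitz} if
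\begin{equation}
\lim_{\lambda\to+\infty}\lambda\,\omega(1/\lambda)=+\infty,
\label{hp:NL}
\end{equation}
and that it is \emph{not log-Lipschitz} if it satisfies the stronger condition
\begin{equation}
\limsup_{\lambda\to+\infty}\frac{\lambda\,\omega(1/\lambda)}{\log\lambda}=+\infty.
\label{hp:NLL}
\end{equation}

\topic{Admissible propagation speeds and metrics}

\begin{defn}
We denote by $\PS_{\omega}$ the set of all $c\in X_{\omega}$ with $\inf c>0$. We denote by $\LM_{\omega}$ the set of all symmetric $(1+n)\times(1+n)$ matrices $g$ with entries in $X_{\omega}$, signature $(+,-,\ldots,-)$ at every point, and $\inf|\det g|>0$.
\end{defn}

Both sets are open in a Banach space, and hence their residual subsets are dense.

\topic{Weak solutions}

\begin{defn}
A distribution $T$ on an open set $U\subseteq\re^{1+n}$ has \emph{order $\omega$} if for every compact set $K\subseteq U$ there exists $C_{K}$ such that $|\langle T,\psi\rangle|\leq C_{K}\|\psi\|_{\omega}$ for all test functions $\psi$ supported in $K$.
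\end{defn}

Such a distribution extends by continuity to the elements of $X_{\omega}$ with compact support in $U$. If $c\in X_{\omega}$, and $u$ is a distribution such that $\nabla u$ has order $\omega$, we can thus define
\[
\langle L_{c}u,V\rangle:=\langle u,V_{tt}\rangle+\langle\nabla u,c\nabla V\rangle
\qquad
\forall V\in C^{\infty}_{c}(U).
\]
This is our notion of \emph{weak solution}. It is the widest one available for the class $X_{\omega}$, in the sense that the map $c\mapsto c\nabla u$ extends continuously from smooth functions to $X_{\omega}$ if and only if $\nabla u$ has order $\omega$. It applies to every $u\in W^{1,1}_{loc}$ and, when $\omega(r)=r^{\alpha}$, to every $u\in W^{\sigma,1}_{loc}$ with $\sigma>1-\alpha$. By ``measure'' we always mean a locally finite signed Radon measure.

In the same way, if $G\in\LM_{\omega}$ and $Du$ has order $\omega$, we define
\[
L_{G}u:=\Dv(G\,Du).
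\]
The operator $L_{c}$ corresponds to $G=\operatorname{diag}(1,-c,\ldots,-c)$. The d'Alembertian of a metric $g$ is $\Box_{g}=|\det g|^{-1/2}L_{G}$ with
\begin{equation}
G=|\det g|^{1/2}g^{-1},
\label{defn:G-g}
\end{equation}
and we say that $\Box_{g}u$ is a measure when $L_{G}u$ is a measure.

\topic{Previous results}

The next two theorems provide waves. We need them only to see that our thresholds are sharp.

\begin{thmbibl}[Lipschitz speeds, see~\cite{lm}]\label{thmbibl:lip}
Let $c\in\PS_{\omega}$, with $\omega(r)=O(r)$ as $r\to0^{+}$. Then, for all initial data in $H^{1}(\re^{n})\times L^{2}(\re^{n})$, equation $L_{c}u=0$ has a solution in $C^{0}(\re,H^{1})\cap C^{1}(\re,L^{2})$.
\end{thmbibl}

\begin{thmbibl}[Log-Lipschitz speeds, see~\cite{cl,cm}]\label{thmbibl:ll}
Let $c\in\PS_{\omega}$, with $\omega(r)=O(r|\log r|)$ as $r\to0^{+}$. Then there exist $T>0$ and $\sigma\in(0,1)$ such that, for all initial data in $C^{\infty}_{c}(\re^{n})$, equation $L_{c}u=0$ has a solution in $C^{0}([0,T],H^{\sigma})\cap C^{1}([0,T],H^{\sigma-1})$.
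\end{thmbibl}

These are weak solutions in our sense, because log-Lipschitz functions with compact support belong to $H^{1-\sigma}$.

The third theorem is the generic counterexample that motivated this work. We quote it in the case of the Laplacian on the torus, without damping.

\begin{thmbibl}[Residual derivative loss, see~{\cite[Theorem~3.3 and Remark~3.4]{gg:critical}}]\label{thmbibl:gg}
Let $\alpha\in(0,1)$. Consider the $\alpha$-H\"older continuous speeds $c(t)$ with prescribed bounds $0<\mu_{1}<\mu_{2}$ and a prescribed positive bound on the H\"older constant, endowed with the uniform distance. There is a Hilbert space of initial data on $\TT^{n}$, contained in all Gevrey classes of order $s>(1-\alpha)^{-1}$, with the following property. For a residual set of speeds, and for each of them for a residual set of data, the Fourier series that formally solves $L_{c}u=0$ is not a distribution at any time $t>0$.
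\end{thmbibl}

\section{Statement of the results}\label{sec:statements}

In all the statements, the residual set does not depend on the domain, on the solution, or on the right-hand side.

\begin{thm}[No waves beyond log-Lipschitz regularity]\label{thm:main}
Let $n\geq1$, and let $\omega$ be a modulus of continuity satisfying (\ref{hp:NLL}).

Then every $c$ in a residual subset of $\PS_{\omega}$ has the following property. If $U\subseteq\re^{1+n}$ is open, and $u$ is a distribution on $U$ such that $\nabla u$ has order $\omega$ and $L_{c}u$ is a measure, then $\nabla u=0$ in $U$.
\end{thm}

For these speeds, the only solutions to $L_{c}u=0$ on a connected open set are the affine functions of $t$. If $f\in L^{1}_{loc}(U)$ and $\nabla f\neq0$, then (\ref{eqn:main}) has no solution in $U$. Lower order terms do not help, because an equation $L_{c}u=\mathcal{N}(t,x,u,Du)$ has no nontrivial solution for which the right-hand side is locally integrable.

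Between Lipschitz and log-Lipschitz regularity waves do exist, but typically none of them has finite energy.

\begin{thm}[No waves with finite energy beyond Lipschitz regularity]\label{thm:energy}
Let $n\geq1$, and let $\omega$ be a modulus of continuity satisfying (\ref{hp:NL}).

Then every $c$ in a residual subset of $\PS_{\omega}$ has the following property. If $U\subseteq\re^{1+n}$ is open, and $u$ is a distribution on $U$ such that $\nabla u$ and $L_{c}u$ are measures, then $\nabla u=0$ in $U$.
\end{thm}

Together with Theorems~\ref{thmbibl:lip} and~\ref{thmbibl:ll}, these results classify all moduli of continuity.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
Modulus $\omega$ & Waves in $H^{1}_{loc}$ & Weak waves\\
\hline
Lipschitz & for every $c$ & for every $c$\\
log-Lipschitz, not Lipschitz & generically none & for every $c$\\
not log-Lipschitz & generically none & generically none
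\end{tabular}
\end{center}

When the whole principal part is allowed to vary, the functions of $t$ disappear as well.

\begin{thm}[Lorentzian metrics]\label{thm:metric}
Let $n\geq2$, and let $\omega$ be a modulus of continuity satisfying (\ref{hp:NLL}).

Then every $g$ in a residual subset of $\LM_{\omega}$ has the following property. If $U\subseteq\re^{1+n}$ is open and connected, and $u$ is a distribution on $U$ such that $Du$ has order $\omega$ and $\Box_{g}u$ is a measure, then $u$ is constant.

If $\omega$ satisfies only (\ref{hp:NL}), the same is true for all $u$ such that $Du$ and $\Box_{g}u$ are measures.
\end{thm}

In particular, a generic H\"older continuous Lorentzian metric admits wave coordinates near no point, and the realization of $\Box_{g}$ in $L^{2}(\re^{1+n})$ has domain $\{0\}$. By contrast, every H\"older continuous Riemannian metric admits harmonic coordinates.

\begin{rmk}\label{rmk:holder}
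For $\omega(r)=r^{\alpha}$ with $\alpha\in(0,1)$, Theorem~\ref{thm:main} has two variants.
\begin{enumerate}
\item[(1)] It is enough to assume that $L_{c}u$ has order $r^{\beta}$ for some $0<\beta<1-\alpha$. This exponent is sharp, since for smooth $u$ the distribution $L_{c}u$ has order $r^{\beta}$ for every $\beta\in(1-\alpha,1)$.

\item[(2)] As in Theorem~\ref{thmbibl:gg}, one can use the uniform distance on the set of speeds $c(t,x)$ with prescribed bounds and a prescribed bound on the H\"older constant. In this case we assume that $\nabla u$ has order $r^{\alpha'}$ for some $0<\alpha'<\alpha$.
\end{enumerate}
\end{rmk}

Our last result concerns speeds that are smooth in space. Let $\varphi$ be one of the weights
\[
\varphi(\lambda)=\lambda^{1/s}\quad(s>1),
\qquad\qquad
\varphi(\lambda)=\log(2+\lambda).
\]
Let $\GG_{\varphi}$ be the Fr\'echet space of functions $b:\TT\to\re$ whose Fourier coefficients satisfy
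\[
|b|_{j}:=\sum_{\xi\in\z}|\widehat{b}(\xi)|\exp\left(j\varphi(|\xi|)\right)<+\infty
\qquad
\forall j\in\mathbb{N}.
\]
For the first weight this is the Gevrey class of order $s$ (of Beurling type), and for the second one it is $C^{\infty}(\TT)$. Given $T>0$, we take the closure of the maps $c:[0,T]\to\GG_{\varphi}$ that are Lipschitz continuous in each norm $|\cdot|_{j}$, with respect to the norms
\[
\|c\|_{\omega,j}:=\sup_{t}|c(t)|_{j}+\sup_{t\neq t'}\frac{|c(t)-c(t')|_{j}}{\omega(|t-t'|)}.
\]
We denote by $\PS_{\omega,\varphi}$ the open set of strictly positive elements of this Fr\'echet space. We regard them as speeds $c(t,x_{1})$ on $[0,T]\times\TT^{n}$.

\begin{thm}[Speeds that are smooth in space]\label{thm:gevrey}
Let $n\geq1$, and let us assume that
\begin{equation}
\limsup_{\lambda\to+\infty}\frac{\lambda\,\omega(1/\lambda)}{\varphi(\lambda)}=+\infty.
\label{hp:phi}
\end{equation}

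Then every $c$ in a residual subset of $\PS_{\omega,\varphi}$ has the following property. If $I\subseteq[0,T]$ is an open interval, and $u\in C^{0}(I,\mathcal{D}'(\TT^{n}))$ satisfies $L_{c}u=0$, then $u$ is an affine function of $t$ alone.
\end{thm}

For $\alpha$-H\"older speeds and Gevrey weights, (\ref{hp:phi}) reads $s>(1-\alpha)^{-1}$. This is the range of Theorem~\ref{thmbibl:gg}, but now \emph{all} nonconstant data fail to have a solution, including trigonometric polynomials. For $s<(1-\alpha)^{-1}$ the Cauchy problem is well-posed~\cite{nishitani,jannelli}. For the logarithmic weight, (\ref{hp:phi}) is again the sharp condition (\ref{hp:NLL}).

\begin{rmk}
Theorem~\ref{thm:gevrey} has no version that is local in space. Indeed, for $n=1$ one obtains local waves by taking $x$ as the evolution variable. We also stress that the theorem describes generic speeds depending on time and on \emph{one} space variable. This provides examples in every dimension, but for $n\geq2$ we do not prove genericity among smooth speeds that depend on all the space variables.
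\end{rmk}

\section{Proofs}\label{sec:proofs}

\subsection{The basic ingredients}

The first lemma provides an oscillation that grows, stays constant in amplitude, and then decays. It is a cut-off version of the construction in~\cite{dgcs} (see also~\cite[section~4.2]{gg:critical}).

\begin{lemma}[Trapped oscillations]\label{lemma:ode}
Let $J$ be an open interval, and let $K\subseteq J$ be a compact interval with nonempty interior. Then there exist a compact set $K'\subseteq J$ and positive constants $\kappa$ and $C_{j}$ with the following property.

For every $\lambda\geq1$ and $\ep\in(0,1]$ there exist $a,y\in C^{\infty}(\re)$ such that $a-1$ and $y$ are supported in $K'$,
\[
a(t)=1\quad\text{and}\quad y(t)=\sin(\lambda t)
\qquad\forall t\in K,
\]
and, setting $f:=y''+\lambda^{2}ay$, for every $j\geq0$ we have
\begin{equation}
\|a-1\|_{C^{j}}\leq C_{j}\ep\lambda^{j},
\qquad
\|y\|_{C^{j}}\leq C_{j}\lambda^{j},
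\qquad
\|f\|_{C^{j}}\leq C_{j}\lambda^{j+1}\exp(-\kappa\ep\lambda).
\label{est:ode}
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta\in C^{\infty}_{c}(J)$ be equal to $1$ on an open interval $J'\supseteq K$, and let $K':=\supp\zeta$. Let $\sigma\in C^{\infty}_{c}(J'\setminus K)$ be nonnegative on the left of $K$, nonpositive on the right of $K$, and not identically zero on either side. We fix $t_{0}\in K$, and we set
\[
\beta(t):=\ep\lambda\int_{t_{0}}^{t}\sigma(\tau)\sin^{2}(\lambda\tau)\,d\tau,
\qquad
w(t):=\sin(\lambda t)\exp(\beta(t)).
\]
Differentiating twice we find that $w''+\lambda^{2}aw=0$, where
\[
a(t):=1-2\ep\sigma(t)\sin(2\lambda t)-\frac{\ep}{\lambda}\sigma'(t)\sin^{2}(\lambda t)-\ep^{2}\sigma(t)^{2}\sin^{4}(\lambda t).
\]
We have $\beta=0$ in $K$ and $\beta\leq0$ everywhere. The integral of $|\sigma(\tau)|\sin^{2}(\lambda\tau)$ on each side of $K$ is a positive continuous function of $\lambda\geq1$ with a positive limit at infinity. Hence $\beta\leq-\kappa\ep\lambda$ outside $J'$ for some $\kappa>0$.

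Finally, $|w^{(j)}|\leq C_{j}\lambda^{j}\exp(\beta)$. It follows that $y:=\zeta w$ has the required properties, because $f=2\zeta'w'+\zeta''w$ vanishes in $J'$.
\end{proof}

The second lemma is the usual elliptic parametrix for non-characteristic oscillations.

\begin{lemma}[Non-characteristic oscillations]\label{lemma:corrector}
Let $G$ be a constant symmetric matrix, and let $\Phi\in C^{\infty}_{c}(\re^{1+n},\re^{1+n})$. Let $\phi$ be a smooth real function with $G\,D\phi\cdot D\phi\neq0$ near $\supp\Phi$, and let $p$ be a smooth periodic function with mean zero.

Then for every integer $k\geq0$ there exist smooth functions $W_{\lambda}$ and $S_{\lambda}$, supported in $\supp\Phi$, such that
\[
\Dv\left(p(\lambda\phi)\Phi\right)=L_{G}W_{\lambda}+S_{\lambda},
\]
and, as $\lambda\to+\infty$, we have $\|S_{\lambda}\|_{C^{k}}\to0$ and $\|W_{\lambda}\|_{C^{j}}=O(\lambda^{j-1})$ for every $j\geq0$.
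\end{lemma}

\begin{proof}
Let us call \emph{term of degree $d$} any function $\lambda^{d}\psi\,p_{0}(\lambda\phi)$, where $\psi$ is smooth and supported in $\supp\Phi$, and $p_{0}$ is smooth and periodic with mean zero. Its $C^{j}$ norm is $O(\lambda^{d+j})$. If $p_{2}$ is the periodic function with mean zero such that $p_{2}''=p_{0}$, then
\[
\lambda^{d}\psi\,p_{0}(\lambda\phi)-L_{G}\left(\lambda^{d-2}\frac{\psi}{G\,D\phi\cdot D\phi}\,p_{2}(\lambda\phi)\right)
\]
is the sum of a term of degree $d-1$ and a term of degree $d-2$. Now $\Dv(p(\lambda\phi)\Phi)$ is the sum of two terms of degree $1$ and $0$. We apply the previous step finitely many times, until all remaining terms have degree at most $-k-1$.
\end{proof}

\subsection{Invisible functions}

We prove Theorems~\ref{thm:main}, \ref{thm:energy} and~\ref{thm:metric} together, with the following conventions.
\begin{itemize}
\item In the \emph{scalar case}, a \emph{coefficient} is a matrix $\operatorname{diag}(1,-c,\ldots,-c)$ with $c\in\PS_{\omega}$, a \emph{perturbation} is a matrix function of the form $\operatorname{diag}(0,-q,\ldots,-q)$, and a vector field is \emph{admissible} if its time component vanishes.

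\item In the \emph{metric case}, a coefficient is an element of $\LM_{\omega}$, a perturbation is any symmetric matrix function, and every vector field is admissible.

\item In the \emph{weak regime} we assume (\ref{hp:NLL}), and we set $\|\cdot\|_{*}:=\|\cdot\|_{\omega}$. In the \emph{energy regime} we assume (\ref{hp:NL}), and we set $\|\cdot\|_{*}:=\|\cdot\|_{\infty}$.
\end{itemize}
A \emph{test field} in $\Omega$ is a smooth admissible vector field with compact support in $\Omega$.

\begin{defn}[Invisible functions]\label{defn:invisible}
Let $G_{0}$ be a smooth coefficient, and let $\Omega\subseteq\re^{1+n}$ be open. A function $F\in C^{\infty}_{c}(\Omega)$ is \emph{invisible for $G_{0}$ in $\Omega$} if for every integer $k\geq1$ there exist a perturbation $\Gamma$, an admissible field $R$, and two functions $V$ and $S$, all smooth with compact support in $\Omega$, such that
\begin{gather}
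F=L_{G_{0}+\Gamma}V+\Dv R+S,
\label{eqn:invisible}\\
\|\Gamma\|_{\omega}+\|V\|_{\infty}+\|R\|_{*}+\|S\|_{C^{k}}<1/k.
\nonumber
\end{gather}
\end{defn}

This property depends only on the restriction of $G_{0}$ to $\Omega$, and it persists if $\Omega$ is enlarged. Invisibility in the scalar case implies invisibility in the metric case. Since $\omega(Cr)\leq C\omega(r)$ for $C\geq1$, the notion is invariant under affine changes of variables in the metric case, and under translations and space dilations in the scalar case.

\begin{lemma}[Three rules]\label{lemma:rules}
Let $G_{0}$ be a smooth coefficient, and let $\Omega$ be open.
\begin{enumerate}
\item[(1)] \emph{(Disjoint sums)} If $F_{1},\ldots,F_{M}$ are invisible for $G_{0}$ in pairwise disjoint open subsets of $\Omega$, then their sum is invisible for $G_{0}$ in $\Omega$.

\item[(2)] \emph{(Approximation)} Assume that for every $k$ there exist a perturbation $\Gamma$ and functions $W$, $S$, $F_{1}$, all smooth with compact support in $\Omega$, such that
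\[
F=L_{G_{0}+\Gamma}W+S+F_{1},
\qquad
\|\Gamma\|_{\omega}+\|W\|_{\infty}+\|S\|_{C^{k}}<1/k,
\]
and $F_{1}$ is invisible for $G_{0}+\Gamma$ in $\Omega$. Then $F$ is invisible for $G_{0}$ in $\Omega$.

\item[(3)] \emph{(Time sharing)} Let $G_{0}$ be constant, with $G_{0}^{00}>0$, and let $\Phi_{1},\ldots,\Phi_{M}$ be test fields in $\Omega$. Assume that $\Dv(\theta(t)\Phi_{m})$ is invisible for $G_{0}$ in $\Omega\cap\{t\in I\}$ for every $m$, every open interval $I$, and every $\theta\in C^{\infty}_{c}(I)$. Then $\Dv(\Phi_{1}+\cdots+\Phi_{M})$ is invisible for $G_{0}$ in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we add the identities (\ref{eqn:invisible}). This is possible because each perturbation vanishes on the supports of the other functions $V$.

For (2) we write $F_{1}=L_{G_{0}+\Gamma+\Gamma_{1}}V_{1}+\Dv R_{1}+S_{1}$, and we obtain that
\[
F=L_{G_{0}+\Gamma+\Gamma_{1}}(W+V_{1})+\Dv(R_{1}-\Gamma_{1}DW)+(S+S_{1}).
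\]
The field $\Gamma_{1}DW$ is admissible, and $\|\Gamma_{1}DW\|_{*}\leq C\|\Gamma_{1}\|_{\omega}\|DW\|_{\omega}$. Since $\Gamma_{1}$, $V_{1}$, $R_{1}$, $S_{1}$ are chosen after $W$, their contributions can be made arbitrarily small.

For (3) we choose smooth $1$-periodic functions $p_{m}$ with mean one, supported in $((m-1)/M,m/M)+\z$. Lemma~\ref{lemma:corrector}, applied with $\phi=t$ and $p=1-p_{m}$, gives
\[
\sum_{m=1}^{M}\Dv\Phi_{m}=L_{G_{0}}W_{\lambda}+S_{\lambda}+\sum_{m=1}^{M}\Dv\left(p_{m}(\lambda t)\Phi_{m}\right),
\]
with $\|W_{\lambda}\|_{\infty}+\|S_{\lambda}\|_{C^{k}}\to0$. For fixed $\lambda$, the last sum splits into finitely many terms $\Dv(\theta(t)\Phi_{m})$, where the functions $\theta$ are supported in pairwise disjoint open intervals. It is invisible by (1), and we conclude by (2).
\end{proof}

\subsection{A resonator with a probe}

This is the central construction, and the only point where the two regimes require different choices.

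\begin{prop}[Radial fields]\label{prop:radial}
In the scalar case, let $r:=|x|$ and $\Omega:=J\times\{0<r<r_{0}\}$, where $J$ is an open interval and $r_{0}>0$. Then, for every $\psi\in C^{\infty}_{c}(\Omega)$, the function $\dv(\psi\nabla r)$ is invisible in $\Omega$ for the constant speed~$1$.
\end{prop}

\begin{proof}
We fix $k$. All constants below are independent of $\lambda$.

\step{Choice of the parameters}

In the energy regime we set $\ep:=(\omega(1/\lambda)/\lambda)^{1/2}$, and we let $\lambda\to+\infty$. In the weak regime we set $\ep:=(\omega(1/\lambda)\log\lambda/\lambda)^{1/2}$, and we let $\lambda\to+\infty$ along a sequence that realizes (\ref{hp:NLL}). In both regimes
\begin{equation}
\frac{\ep}{\omega(1/\lambda)}\to0,
\qquad\qquad
\ep\lambda\to+\infty,
\label{eqn:param}
\end{equation}
and in the weak regime we also have $\ep\lambda/\log\lambda\to+\infty$.

\step{The resonator}

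We choose compact intervals $K_{1}\subseteq J$ and $K_{2}\subseteq(0,r_{0})$ such that $\supp\psi\subseteq K_{1}\times\{r\in K_{2}\}$. Lemma~\ref{lemma:ode}, applied to these two pairs of intervals, provides functions $a_{1},y_{1},f_{1}$ of the variable $t$ and functions $a_{2},y_{2},f_{2}$ of the variable $r$. We denote by $\kappa$ the smaller of the two decay rates. With $\gamma:=(n-1)/2$, we set
\[
Y:=r^{-\gamma}y_{2}\nabla r,
\qquad
e:=-\frac{\dv Y}{\lambda^{2}}=-\frac{r^{-\gamma}}{\lambda^{2}}\left(y_{2}'+\frac{\gamma}{r}y_{2}\right),
\qquad
\frac{1}{b}:=a_{2}+\frac{\gamma(\gamma+1)}{\lambda^{2}r^{2}}.
\]
Since $y_{2}''=f_{2}-\lambda^{2}a_{2}y_{2}$, we find that
\begin{equation}
\nabla e=-\frac{r^{-\gamma}}{\lambda^{2}}\left(y_{2}''-\frac{\gamma(\gamma+1)}{r^{2}}y_{2}\right)\nabla r=\frac{Y}{b}-\frac{r^{-\gamma}f_{2}}{\lambda^{2}}\nabla r.
\label{eqn:grad-e}
\end{equation}

The function $v(t,x):=y_{1}(t)e(x)$ is supported in a compact subset of $\Omega$ that does not depend on $\lambda$. We fix $\Theta\in C^{\infty}_{c}(\Omega)$ equal to $1$ near this set, and for large $\lambda$ we define
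\[
c_{1}:=1+\Theta\,(a_{1}b-1).
\]
Then $c_{1}=a_{1}b$ near $\supp v$, and from (\ref{eqn:grad-e}) we obtain that
\[
L_{c_{1}}v=(f_{1}-\lambda^{2}a_{1}y_{1})e-a_{1}y_{1}\dv Y+a_{1}y_{1}\dv\left(\frac{b\,r^{-\gamma}f_{2}}{\lambda^{2}}\nabla r\right).
\]
Recalling that $\dv Y=-\lambda^{2}e$, we can rewrite this identity as
\begin{equation}
L_{c_{1}}v=\dv E,
\qquad\text{where}\qquad
E:=\frac{r^{-\gamma}}{\lambda^{2}}\left(a_{1}b\,y_{1}f_{2}-f_{1}y_{2}\right)\nabla r.
\label{eqn:resonator}
\end{equation}
By (\ref{est:ode}), for $j\in\{0,1\}$ we have
\begin{equation}
\|v\|_{C^{j}}\leq C\lambda^{j-1},
\qquad\qquad
\|E\|_{C^{j}}\leq C\lambda^{j-1}\exp(-\kappa\ep\lambda).
\label{est:v-E}
\end{equation}

\step{The probe}

On $\supp\psi$ we know that $f_{2}=0$, and hence
\[
\nabla v=b^{-1}r^{-\gamma}\sin(\lambda t)\sin(\lambda r)\nabla r.
\]
We set
\[
q:=-16\,\psi\,b\,r^{\gamma}\sin(\lambda t)\cos^{2}(\lambda t)\sin(\lambda r),
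\qquad\qquad
c:=c_{1}+\ep q,
\]
so that
\begin{equation}
-q\nabla v=(1-\cos(4\lambda t))(1-\cos(2\lambda r))\,\psi\nabla r.
\label{eqn:probe}
\end{equation}
The product of the two parentheses is $1$ plus a linear combination of the functions $\cos(\lambda\phi)$ with
\[
\phi=4t,\qquad\phi=2r,\qquad\phi=4t+2r,\qquad\phi=4t-2r.
\]
The corresponding values of $\phi_{t}^{2}-|\nabla\phi|^{2}$ are $16$, $-4$, $12$, $12$. (Without the factor $\cos^{2}(\lambda t)$ in $q$, we would have met the characteristic phases $2t\pm2r$.) By Lemma~\ref{lemma:corrector} there exist $W$ and $S$, supported in $\supp\psi$, such that
\begin{equation}
-\dv(q\nabla v)=\dv(\psi\nabla r)+W_{tt}-\Delta W+S,
\label{eqn:corrected}
\end{equation}
with $\|W\|_{C^{j}}\leq C_{j}\lambda^{j-1}$ and $\|S\|_{C^{k}}\to0$.

\step{Conclusion}

Let us set
\[
V:=\frac{v}{\ep}-W,
\qquad\qquad
R:=-\frac{E}{\ep}-(c-1)\nabla W.
\]
By (\ref{eqn:resonator}) we have $L_{c}(v/\ep)=\dv(E/\ep)-\dv(q\nabla v)$, while $L_{c}W=W_{tt}-\Delta W-\dv((c-1)\nabla W)$. Thus (\ref{eqn:corrected}) yields
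\[
\dv(\psi\nabla r)=L_{c}V+\dv R-S.
\]

It remains to check smallness. Since $\lambda^{-2}\leq\ep$ for large $\lambda$, for $j\in\{0,1\}$ we have
\[
\|c-1\|_{C^{j}}+\|(c-1)\nabla W\|_{C^{j}}\leq C\ep\lambda^{j}.
\]
By (\ref{est:interp}) and (\ref{eqn:param}), both $c-1$ and $(c-1)\nabla W$ tend to $0$ in the norm $\|\cdot\|_{\omega}$. By (\ref{est:v-E}),
\[
\|V\|_{\infty}+\|E/\ep\|_{\infty}\leq\frac{C}{\ep\lambda}\to0,
\]
and this completes the proof in the energy regime. In the weak regime we need in addition that
\[
\|E/\ep\|_{\omega}\leq C\|E/\ep\|_{C^{1}}\leq C\lambda\exp(-\kappa\ep\lambda)\to0,
\]
which is true because $\ep\lambda/\log\lambda\to+\infty$.
\end{proof}

\subsection{Every divergence is invisible}

We now make the coefficient constant in many disjoint boxes, and we let the equation carry a given divergence into them.

\begin{lemma}[Reduction to constant coefficients]\label{lemma:boxes}
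Let $G_{0}$ be a smooth coefficient, and let $\Phi$ be a test field in an open set $\Omega$. Assume that $G_{0}^{00}>0$ on $\supp\Phi$.

Then for every $k\geq1$ there exist
\begin{itemize}
\item a perturbation $\Gamma$ and a function $W$, both smooth with compact support in $\Omega$,
\item a number $d>0$ and finitely many disjoint open boxes $B_{i}=J_{i}\times(x_{i}+Q_{6nd})\subseteq\Omega$,
\item test fields $\Psi_{i}$ in the smaller boxes $J_{i}\times(x_{i}+Q_{d})$,
\end{itemize}
such that in each $B_{i}$ the coefficient $G_{0}+\Gamma$ is constant, with positive $00$ entry, and
\[
\Dv\Phi=L_{G_{0}+\Gamma}W+\sum_{i}\Dv\Psi_{i},
\qquad\qquad
\|\Gamma\|_{\omega}+\|W\|_{\infty}<1/k.
\]
\end{lemma}

\begin{proof}
Let $\mathcal{K}$ be a compact neighborhood of $G_{0}(\supp\Phi)$ in the set of Lorentzian matrices with positive $00$ entry. The operators $L_{G}$ with $G$ smooth and $\mathcal{K}$-valued are strictly hyperbolic with respect to $t$, uniformly in $G$. We choose $\ell>0$ such that they all propagate supports with velocity at most $\ell/4$.

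\step{Geometry at unit scale}

We consider the lattice $\Lambda:=\z\times\ell\z^{n}$, and a function $\rho\in C^{\infty}_{c}((-1,1)\times Q_{\ell})$ such that $\sum_{i\in\Lambda}\rho(z-i)=1$. To each class of $\z^{n}$ modulo $25n$ we assign an open interval, in such a way that the closures of these intervals are pairwise disjoint subsets of $(1,2)$. For $i=(i_{0},\ell i')\in\Lambda$, we denote by $I_{i}$ the interval assigned to the class of $i'$, and we set
\[
P_{i}:=i+\left(I_{i}\times Q_{12n\ell}\right).
\]
The closures of the boxes $P_{i}$ are pairwise disjoint. Indeed, two of them are separated in time unless they have the same $i_{0}$ and the same class, and in that case their centers differ by at least $25n\ell$ in some space coordinate. The configuration is periodic. Hence there are cutoff functions $\chi_{i}$, equal to $1$ on $P_{i}$, that have pairwise disjoint compact supports and are translates of finitely many functions.

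\step{Flattening the coefficient}

For small $h>0$ we set $\Phi_{i}(z):=\rho(z/h-i)\Phi(z)$. From now on we keep only the finitely many indices for which $\Phi_{i}\not\equiv0$. We define
\[
\Gamma(z):=\sum_{i}\chi_{i}(z/h)\left(G_{0}(hi)-G_{0}(z)\right),
\qquad\qquad
G:=G_{0}+\Gamma.
\]
Then $\Gamma$ is a perturbation supported in an $O(h)$ neighborhood of $\supp\Phi$, and $G=G_{0}(hi)\in\mathcal{K}$ in the box $B_{i}:=hP_{i}$. These boxes have the required form with $d:=2\ell h$. Moreover $\|D^{j}\Gamma\|_{\infty}\leq C_{j}h^{1-j}$ for every $j\geq0$. By (\ref{est:interp}) and (\ref{hp:NL}), it follows that $\|\Gamma\|_{\omega}\leq Ch/\omega(h)\to0$.

\step{Transport into the boxes}

Let $W_{i}$ be the forward solution to $L_{G}W_{i}=\Dv\Phi_{i}$. In the variable $w=(w_{0},w'):=z/h-i$, this means that $W_{i}=0$ for $w_{0}\leq-1$, and
\[
\Dv_{w}\left(G(hi+hw)D_{w}W_{i}\right)=h\Dv_{w}\left(\rho(w)\Phi(hi+hw)\right).
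\]
On the fixed box $[-1,2]\times Q_{3\ell}$, the coefficient differs from the constant $G_{0}(hi)$ by $O(h)$ in every $C^{j}$ norm. The right-hand side is $O(h)$ in every $C^{j}$ norm, and it is supported in $(-1,1)\times Q_{\ell}$. Both bounds are uniform in $i$.

By the classical theory for smooth coefficients, $W_{i}$ exists and is smooth for $w_{0}\leq2$, and it vanishes for $w'\notin Q_{7\ell/4}$. The energy estimates and the Sobolev embedding show that $W_{i}$ and $D_{w}W_{i}$ are uniformly $O(h)$.

Let $\zeta_{i}(w_{0})$ be a smooth function that decreases from $1$ to $0$, with $\zeta_{i}'\in C^{\infty}_{c}(I_{i})$. We set
\[
W:=\sum_{i}\zeta_{i}W_{i},
\qquad\qquad
F_{i}:=\Dv\Phi_{i}-L_{G}(\zeta_{i}W_{i}),
\]
so that $\Dv\Phi=L_{G}W+\sum_{i}F_{i}$. For small $h$ we have $W\in C^{\infty}_{c}(\Omega)$. The supports of its summands have bounded overlap, and hence
\begin{equation}
\|W\|_{\infty}\leq Ch,
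\qquad\qquad
\|DW\|_{\infty}\leq C.
\label{est:W-h}
\end{equation}
Each $F_{i}$ is a test function in $h(i+I_{i}\times Q_{2\ell})$, which is the smaller box in the statement.

Finally, we recall a standard fact. If the integral of a test function in a box with respect to a group of variables vanishes identically, then the function is the divergence, in those variables, of a smooth field with compact support in the box. In the metric case $\int F_{i}\,dz=0$ by definition, and this provides $\Psi_{i}$. In the scalar case $\int W_{i}\,dx$ is an affine function of $t$ that vanishes for early times, and hence for all times. Therefore $\int F_{i}\,dx=0$ for every $t$, and $\Psi_{i}$ can be chosen with zero time component.
\end{proof}

\begin{prop}\label{prop:all}
Under the assumptions of Lemma~\ref{lemma:boxes}, the function $\Dv\Phi$ is invisible for $G_{0}$ in $\Omega$.
\end{prop}

\begin{proof}
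By Lemma~\ref{lemma:boxes} and by rules (1) and (2) of Lemma~\ref{lemma:rules}, it is enough to consider the case where $G_{0}$ is constant with $G_{0}^{00}>0$, the open set is $\Omega=J\times Q_{6nd}$, and $\Phi$ is a test field in $J\times Q_{d}$.

\step{Scalar case}

After a space dilation we can assume that the speed is $1$. Let $\mathbf{e}_{1},\ldots,\mathbf{e}_{n}$ be the canonical basis of $\re^{n}$, and let $r_{m}(x):=|x+2nd\,\mathbf{e}_{m}|$. For $x\in Q_{d}$, the vectors $x+2nd\,\mathbf{e}_{m}$ have determinant
\[
(2nd)^{n-1}(2nd+x_{1}+\cdots+x_{n})>0.
\]
Hence $\Phi=\sum_{m}\psi_{m}\nabla r_{m}$ for suitable $\psi_{m}\in C^{\infty}_{c}(J\times Q_{d})$. Moreover
\[
Q_{d}\subseteq\{0<r_{m}<4nd\}\subseteq Q_{6nd}.
\]
By Proposition~\ref{prop:radial}, for every open interval $I$ and every $\theta\in C^{\infty}_{c}(I)$, the function $\dv(\theta\psi_{m}\nabla r_{m})$ is invisible in $(I\cap J)\times Q_{6nd}$. Rule (3) gives the conclusion. The proposition is now proved in the scalar case, for every open set $\Omega$.

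\step{Metric case}

The covectors $\tau$ with $G_{0}\tau\cdot\tau>0$ form a nonempty open set, and hence their kernels span $\re^{1+n}$. We choose a basis $Z_{0},\ldots,Z_{n}$ of vectors, each lying in one of these kernels, and we write $\Phi=\sum_{m}\psi_{m}Z_{m}$.

For each $m$, a linear change of variables turns $G_{0}$ into $\operatorname{diag}(1,-1,\ldots,-1)$, and $Z_{m}$ into a vector with zero time component. By the scalar case, for every test function $\psi$ the function $\Dv(\psi Z_{m})$ is invisible for $G_{0}$ in every open set containing $\supp\psi$. We take $\psi=\theta(t)\psi_{m}$, and we conclude again by rule (3).
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main}, \ref{thm:energy} and~\ref{thm:metric}}\label{sec:baire}

For $n\geq2$ the map (\ref{defn:G-g}) is a homeomorphism of $\LM_{\omega}$, with inverse $G\mapsto|\det G|^{1/(n-1)}G^{-1}$. Hence in all three theorems we have to find a residual set of coefficients $G$.

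\topic{The residual set}

We let $\Omega$ range over the balls with rational center and radius. For each of them we fix a countable dense set of test fields $\Phi$ in $\Omega$.

Let $\UU(\Omega)$ be the open set of coefficients $G$ for which some constant covector $\tau$ satisfies $G\tau\cdot\tau>0$ on $\overline{\Omega}$. In the scalar case this is the whole space.

Let $\OO(\Omega,\Phi,k)$ be the set of coefficients $G$ for which there exist a smooth coefficient $G_{1}$, a test field $R$ in $\Omega$, and $V,S\in C^{\infty}_{c}(\Omega)$, such that
\begin{gather}
\Dv\Phi=L_{G_{1}}V+\Dv R+S,
\label{eqn:O}\\
\|V\|_{\infty}+\|R\|_{*}+\|(G-G_{1})DV\|_{*}+\|S\|_{C^{k}}<1/k.
\label{est:O}
\end{gather}
This set is open, because $G$ appears only in the strict inequality (\ref{est:O}).

We claim that its closure contains $\UU(\Omega)$. By density, it is enough to consider a smooth $G_{0}\in\UU(\Omega)$. After a linear change of variables in the metric case, we have $G_{0}^{00}>0$ on $\overline{\Omega}$. Then Proposition~\ref{prop:all} provides coefficients $G=G_{1}=G_{0}+\Gamma$ in $\OO(\Omega,\Phi,k)$ arbitrarily close to $G_{0}$.

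Thus each set $\UU(\Omega)\setminus\OO(\Omega,\Phi,k)$ is nowhere dense. The complement of their countable union is residual, and we take $G$ in it.

\topic{All solutions are trivial}

Let $u$ be a distribution on $U$ as in the theorem under consideration. Since $G$ is continuous, $U$ is covered by rational balls $\Omega$ such that $\overline{\Omega}\subseteq U$ and $G\in\UU(\Omega)$. Let us fix one of them, and one of the chosen fields $\Phi$. Then $G\in\OO(\Omega,\Phi,k)$ for every $k$. Testing $u$ with (\ref{eqn:O}), we obtain that
\[
\langle u,\Dv\Phi\rangle=\langle L_{G}u,V\rangle+\langle Du,(G-G_{1})DV-R\rangle+\langle u,S\rangle.
\]

On the compact set $\overline{\Omega}$, the measure $L_{G}u$ has finite mass, the action of $Du$ on admissible fields is bounded with respect to $\|\cdot\|_{*}$, and $u$ has some finite order $k_{0}$. By (\ref{est:O}) it follows that $|\langle u,\Dv\Phi\rangle|\leq C/k$ for every $k\geq k_{0}$, with $C$ independent of $k$.

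Hence $\langle Du,\Phi\rangle=0$, and by density this holds for all test fields in $\Omega$. This means that $\nabla u=0$ in the scalar case, and $Du=0$ in the metric case.\qed

\subsection{Proof of Remark~\ref{rmk:holder}}

For (1) we fix a rational $\beta\in(0,1-\alpha)$, and we measure the functions $V$ and $W$ in the $\beta$-H\"older norm instead of the uniform norm. In Proposition~\ref{prop:radial} we take $\ep:=\lambda^{-\alpha_{1}}$ with $\alpha<\alpha_{1}<1-\beta$. Then the new norm of $v/\ep$ is $O(\lambda^{\beta+\alpha_{1}-1})$ by (\ref{est:v-E}). The new norm of the correctors of Lemma~\ref{lemma:corrector} is $O(\lambda^{\beta-1})$, and that of the function in (\ref{est:W-h}) is $O(h^{1-\beta})$. All of them tend to $0$, and nothing else changes. We conclude by intersecting the residual sets over $\beta$.

For (2) we fix a rational $\alpha'\in(0,\alpha)$, and in (\ref{est:O}) we let $\|\cdot\|_{*}$ be the $\alpha'$-H\"older norm. The resulting sets are open, because uniform convergence with bounded $\alpha$-H\"older constants implies convergence in this norm. Smooth speeds that satisfy the prescribed bounds with a positive margin are dense in the uniform distance. Proposition~\ref{prop:all} perturbs them by an arbitrarily small amount in the $\alpha$-H\"older norm, and hence within the bounds. Thus the sets are also dense, and we conclude as before.\qed

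\subsection{Proof of Theorem~\ref{thm:gevrey}}

Here the torus provides the confinement in space, and the probe has to be much smaller in order to be smooth. We write $x$ instead of $x_{1}$. For every integer $m\geq0$ we consider on $[0,T]\times\TT$ the operator
\[
L_{c,m}u:=u_{tt}-(cu_{x})_{x}+mcu.
\]

Let $t_{*}\in(0,T)$ be rational, let $\psi$ be one of the functions $\cos(\xi x)$ or $\sin(\xi x)$ with $\xi\in\z$, and let $k\geq1$. We set $I_{k}:=(t_{*}-1/k,t_{*}+1/k)\cap(0,T)$. Let $\OO(m,t_{*},\psi,k)$ be the set of all $c\in\PS_{\omega,\varphi}$ for which there exist $V\in C^{\infty}_{c}(I_{k}\times\TT)$, and a nonnegative $\chi\in C^{\infty}_{c}(I_{k})$ with integral one, such that
\begin{equation}
\int_{0}^{T}\left\|L_{c,m}V(t,\cdot)-\chi(t)\psi'\right\|_{H^{k}(\TT)}dt<\frac{1}{k}.
\label{defn:O-gevrey}
\end{equation}
This set is open, because $\GG_{\varphi}$ embeds continuously into $C^{\infty}(\TT)$. The main point is that it is dense.

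\topic{Regularization of the background}

It is enough to approximate a speed $c_{0}$ that is Lipschitz continuous in time. Let us compose it with the piecewise affine map that is equal to $t_{*}$ for $|t-t_{*}|\leq h$ and to $t$ for $|t-t_{*}|\geq2h$. As in (\ref{est:interp}), this changes $c_{0}$ by $O(h/\omega(h))$ in each norm $\|\cdot\|_{\omega,j}$, and this quantity tends to $0$ by (\ref{hp:phi}).

We can therefore assume that $c_{0}(t,x)=b(x)$ for $t$ in an open interval $J\subseteq I_{k}$. We fix a compact interval $K\subseteq J$ and a function $\chi$ as above, supported in $K$.

\topic{Choice of the parameters}

Let $Au:=-(bu')'+mbu$ on $\TT$. By the min-max principle, the square root of its $i$-th eigenvalue is comparable to $i$ for large $i$. Now $\lambda\omega(1/\lambda)$ is nondecreasing, and $\varphi(C\lambda)\leq C\varphi(\lambda)$ for $C\geq1$. Hence (\ref{hp:phi}) provides a sequence of eigenvalues $\lambda^{2}\to+\infty$ along which
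\[
N:=\left(\frac{\lambda\,\omega(1/\lambda)}{\varphi(\lambda)}\right)^{1/4}\to+\infty.
\]
All limits below are taken along this sequence. For large $\lambda$ we have $N\leq\lambda$ and $\log\lambda\leq C\varphi(\lambda)$. We set
\[
\nu:=\exp(-N\varphi(\lambda)),
\qquad
\delta:=\exp(-N^{2}\varphi(\lambda)),
\qquad
\ep:=\frac{N^{3}\varphi(\lambda)}{\lambda}=\frac{\omega(1/\lambda)}{N}.
\]
Let $a$, $y$, $f$ be the functions of $t$ provided by Lemma~\ref{lemma:ode} for $J$, $K$, $\lambda$, $\ep$.

\topic{The space profile of the probe}

Let $e$ be a real eigenfunction with $Ae=\lambda^{2}e$. We set
\[
p:=\frac{be'}{\lambda},
\qquad\qquad
E_{\pm}:=b^{1/2}e^{2}\pm b^{-1/2}p^{2},
\]
and we normalize $e$ so that $E_{+}(0)=2$. Since $p'=-\lambda e+mbe/\lambda$, we find that
\[
E_{+}'=\frac{b'}{2b}E_{-}+\frac{2m}{\lambda}b^{1/2}ep,
\qquad\qquad
E_{-}=-\frac{b^{1/2}}{\lambda}(ep)'+\frac{m}{\lambda^{2}}b^{3/2}e^{2}.
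\]
By the first identity and Gronwall's lemma, $e$ and $p$ are uniformly bounded. By the second one, $E_{-}\rightharpoonup0$ weakly in $L^{2}$. Integrating the first identity we deduce that $E_{+}\to2$ pointwise, and therefore
\[
b^{-1/2}p^{2}=\frac{E_{+}-E_{-}}{2}\rightharpoonup1
\qquad\text{weakly in }L^{2}(\TT).
\]

Let $q_{0}:=-\psi b^{1/2}p/\lambda$. Then $q_{0}$ is bounded in $C^{1}$, and $-q_{0}e'=\psi b^{-1/2}p^{2}\rightharpoonup\psi$. Let $q$ be the partial Fourier sum of $q_{0}$ over the frequencies $|\xi|\leq N\lambda$. We have $\|q-q_{0}\|_{L^{2}}\leq C/(N\lambda)$ and $|e'|\leq C\lambda$. Hence $q\to0$ strongly and $-qe'\rightharpoonup\psi$ weakly in $L^{2}$. Setting $Bu:=-(qu')'+mqu$, by the compact embedding of $L^{2}$ into $H^{-1}$ we conclude that
\begin{equation}
\eta:=Be-\psi'\to0
\qquad\text{strongly in }H^{-2}(\TT).
\label{eqn:eta}
\end{equation}

Every $C^{j}$ norm of $e$, $q$, $\eta$ is bounded by a power of $\lambda$. Moreover, the Fourier coefficients of $q_{0}$ are bounded in $\ell^{1}$, so that
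\begin{equation}
|q|_{j}\leq C\exp(jN\varphi(\lambda)).
\label{est:q}
\end{equation}

\topic{The time profile of the probe}

We set
\[
\theta(t):=\frac{\chi(t)\sin(\lambda t)}{\sin^{2}(\lambda t)+\nu^{2}}.
\]
We recall that $y=\sin(\lambda t)$ on $\supp\chi$, and that the mean of $\nu^{2}/(\sin^{2}\tau+\nu^{2})$ over a period is less than $\nu$. Therefore
\begin{equation}
\|\theta y-\chi\|_{L^{1}}\leq C\nu,
\qquad\qquad
\|\theta\|_{C^{1}}\leq C\lambda\nu^{-2}.
\label{est:theta}
\end{equation}

The perturbed speed is
\[
c(t,x):=c_{0}(t,x)+(a(t)-1)b(x)+\delta\theta(t)q(x).
\]
From (\ref{est:interp}), (\ref{est:ode}), (\ref{est:q}) and (\ref{est:theta}), for every $j$ we obtain that
\[
\|c-c_{0}\|_{\omega,j}\leq\frac{C_{j}}{N}+C\lambda\exp\left((j+2-N)N\varphi(\lambda)\right)\to0.
\]

\topic{The test function}

We fix an integer $M$ with $2M\geq k+2$, and we set
\[
\chi_{i}:=\left(1-\frac{d^{2}}{dt^{2}}\right)^{i}\chi,
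\qquad
W:=\sum_{i=0}^{M-1}\chi_{i}\,(1+A)^{-i-1}\eta,
\qquad
V:=\frac{y(t)e(x)}{\delta}-W.
\]
Writing $\partial_{t}^{2}+A=(1+A)-(1-\partial_{t}^{2})$, we obtain a telescopic sum, and hence
\[
W_{tt}+AW=\chi\eta-\chi_{M}(1+A)^{-M}\eta.
\]
For $t\in J$ we have $L_{c,m}=\partial_{t}^{2}+aA+\delta\theta B$, and $a=1$ on the support of $W$. It follows that
\[
L_{c,m}V-\chi\psi'=\frac{fe}{\delta}+(\theta y-\chi)Be-\delta\theta BW+\chi_{M}(1+A)^{-M}\eta.
\]
Up to powers of $\lambda$, the norms in $L^{1}((0,T),H^{k})$ of the first three terms are bounded, respectively, by
\[
\exp\left((N^{2}-\kappa N^{3})\varphi(\lambda)\right),
\qquad
\exp\left(-N\varphi(\lambda)\right),
\qquad
\exp\left((2N-N^{2})\varphi(\lambda)\right).
\]
These quantities tend to $0$ faster than every power of $1/\lambda$. The fourth term tends to $0$ by (\ref{eqn:eta}), because $(1+A)^{-M}$ is bounded from $H^{-2}$ to $H^{k}$. Thus (\ref{defn:O-gevrey}) holds for large $\lambda$, and $\OO(m,t_{*},\psi,k)$ is dense.

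\topic{Conclusion}

For each rational $t_{*}$, the speeds such that $c(t_{*},\cdot)$ is not constant also form a dense open set. Let $c$ belong to all these sets and to all the sets $\OO(m,t_{*},\psi,k)$, and let $u$ be a solution as in the statement.

Let $u_{\xi}(t,x)$, with $\xi\in\z^{n-1}$, be the Fourier coefficients of $u$ with respect to $(x_{2},\ldots,x_{n})$; when $n=1$ there is only $u_{0}=u$. They satisfy $L_{c,m}u_{\xi}=0$ with $m=|\xi|^{2}$.

Let $t_{*}\in I$ be rational. By the uniform boundedness principle, $u_{\xi}(t)$ is bounded in some $H^{-k_{0}}(\TT)$ for $t$ near $t_{*}$. For large $k$ we test the equation with the function $V$ in (\ref{defn:O-gevrey}), and we obtain that
\[
\left|\int\chi(t)\langle u_{\xi}(t),\psi'\rangle\,dt\right|\leq\frac{C}{k}.
\]
As $k\to+\infty$ the functions $\chi$ concentrate at $t_{*}$, and hence $\langle u_{\xi}(t_{*}),\psi'\rangle=0$. Since $\psi$ and $t_{*}$ are arbitrary, $u_{\xi}$ is a continuous function of $t$ alone. Its equation becomes
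\[
u_{\xi}''+|\xi|^{2}c(t,x)u_{\xi}=0.
\]

If $\xi\neq0$, differentiating with respect to $x$ we find that $c_{x}(t,x)u_{\xi}(t)=0$. Then $u_{\xi}$ vanishes at all rational times, and hence identically. If $\xi=0$, we find that $u_{0}''=0$. This proves that $u$ is an affine function of $t$.\qed

\end{document}
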